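\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sA}{\mathsf A}
\newcommand{\ep}{\varepsilon}
\newcommand{\Area}{\mathrm{area}}

\begin{document}
\title{Dehn functions and one-tape machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A van Kampen diagram certifies that a word is trivial in a group. Hence the Dehn function bounds the time that a non-deterministic machine needs for the word problem. Embedding theorems provide a converse, but with a polynomial loss. In this paper we show that the measure of time which matches area is the time of a machine with \emph{only one tape}.

Let $G$ be given by a finite presentation. The area of a word $w$ trivial in $G$ is the least number of conjugates of relators and their inverses whose product is freely equal to $w$. The Dehn function $d_G(n)$ is the largest area of a trivial word of length at most $n$. Let $H\le G$ be generated by a subset of the generators. Taking the same maximum over words in the generators of $H$ gives the \emph{Dehn function of $H$ in $G$}, denoted $d_{H,G}(n)$. Clearly $d_{H,G}\le d_G$. We write $f\preceq g$ if $f(n)\le cg(cn)+cn$ for a constant $c$. Up to the corresponding equivalence, neither function depends on the choice of generators and relators.

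A non-deterministic Turing machine ($NTM$) accepts a language in time $T(n)$ if it accepts exactly the words of this language, and each of them of length at most $n$ has an accepting computation with at most $T(n)$ steps. Time bounds are assumed non-decreasing. A \emph{one-tape} machine has a single read-write tape, on which it also receives its input.

Birget, Olshanskii, Rips and Sapir \cite{BORS} proved that a finitely generated group $H$ whose word problem is accepted by a multi-tape $NTM$ in time $T(n)$ (with $T^4$ superadditive) embeds in a finitely presented group $G$ with $d_G\preceq n^2T(n^2)^4$. This characterizes the groups with word problem in $NP$. Areas of words from a subgroup were studied in \cite{OS}. Chornomaz and Wagner \cite{CW} reduced the bound for $d_{H,G}$ to $T^{2+\ep}$, and Wagner \cite{W} substantially improved the bound for $d_G$. The evident inequality in the other direction is only $T\preceq d_{H,G}$, so the optimal exponent remained undetermined within a factor of two.

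For space, the situation is better. Olshanskii \cite{Ol} proved that if the word problem of $H$ is solved by a deterministic machine with space function $f$, then $H$ embeds in a finitely presented group whose space function is equivalent to $f$. Our aim is a statement of comparable precision for time.

\begin{theorem}\label{main1}
Let the word problem of a finitely generated group $H$ be accepted by a one-tape $NTM$ in time $T(n)\ge n^2$. Then for every $\ep>0$ the group $H$ embeds quasi-isometrically in a finitely presented group $G$ such that
$$d_{H,G}(n)\preceq T(n)^{1+\ep}\qquad\text{and}\qquad d_G(n)\preceq nT(n)^{1+\ep}+n^7.$$
\end{theorem}

\begin{theorem}\label{main2}
Let $H$ be a finitely generated subgroup of a finitely presented group $G$, and let $f(n)\ge\max(d_{H,G}(n),n^2)$. Then the word problem of $H$ is accepted by a one-tape $NTM$ in time $O(f\log^4f)$ and, simultaneously, in space $O(\sqrt f\log^2f)$.
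\end{theorem}

The main corollary concerns polynomial bounds. Let $\alpha(H)$ be the infimum of the numbers $a\ge2$ such that the word problem of $H$ is accepted by a one-tape $NTM$ in time $O(n^a)$. Let $\alpha_{rel}(H)$, respectively $\alpha_{abs}(H)$, be the infimum of the numbers $a\ge2$ such that $H$ embeds in a finitely presented group $G$ with $d_{H,G}\preceq n^a$, respectively $d_G\preceq n^a$.

\begin{cy}\label{exponent}
For every finitely generated group $H$,
$$\alpha_{rel}(H)=\alpha(H)\qquad\text{and}\qquad \alpha(H)\le\alpha_{abs}(H)\le\max(\alpha(H)+1,\,7).$$
\end{cy}

Thus the best area exponent for the relations of $H$ is determined exactly. The best exponent for the Dehn function of the whole overgroup is determined up to an additive constant, which is $1$ as soon as $\alpha(H)\ge6$. We have not been able to remove the factor $n$ from the second bound of Theorem \ref{main1}, and we have not tried to optimize the term $n^7$. If $T$ grows faster than every polynomial, both are absorbed by $T^\ep$.

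A multi-tape machine with time $T\ge n$ can be simulated on one tape in time $O(T^2)$, so Theorem \ref{main1} contains the bound $T^{2+\ep}$ for $d_{H,G}$. It gives more whenever this simulation is wasteful. For example, the standard quadratic algorithm for a Cayley automatic group \cite{KKM} needs only one tape: it updates the normal form by one sweep for each input letter. For these groups one obtains $n^{2+\ep}$ instead of $n^{4+\ep}$. Whether the square is unavoidable in general turns out to be exactly the tape reduction problem of complexity theory.

\begin{cy}\label{tapes}
For real numbers $\gamma\ge\beta\ge2$ the following are equivalent.

(1) Every finitely generated group $H$ whose word problem is accepted by a multi-tape $NTM$ in time $O(n^\beta)$ has $\alpha_{rel}(H)\le\gamma$.

(2) Every language accepted by a multi-tape $NTM$ in time $O(n^\beta)$ is accepted, for every $\ep>0$, by a one-tape $NTM$ in time $O(n^{\gamma+\ep})$.
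\end{cy}

Theorem \ref{main2} also relates the Dehn functions of \cite{BORS} to the space functions of \cite{Ol}: space is at most the square root of area, up to logarithms.

\begin{cy}\label{space}
Let $H$ be a finitely generated subgroup of a finitely presented group with Dehn function $\preceq n^a$, where $a\ge2$ is rational. Then the word problem of $H$ is solvable in deterministic space $O(n^{a/2}\log^3n)$, and $H$ embeds in a finitely presented group with space function $\preceq n^{a/2}\log^3n$.
\end{cy}

In the constructions based on $S$-machines \cite{SBR,BORS}, every step of the machine is a band crossing the entire configuration. The area is therefore the product of time and space, and a non-deterministic choice costs a whole band. We avoid simulating the computation step by step. Instead we cut it recursively into blocks, using crossing sequences \cite{Hen} in the manner of Paterson \cite{Pat}. A block with about $s^2$ steps is described by boundary words of length about $s$, so we can afford quadratic area for each gluing.

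Gluing blocks is an implication, whereas a relation in a group can be used in both directions. We encode each implication by a relator which kills the conclusion when all the premises are trivial and satisfies a small cancellation condition otherwise. This is akin to the test words of Adian and Rabin \cite{Rab}. As in the hub relations of \cite{SBR}, statements are written as words containing many copies of the same data. The resulting relators follow finitely many patterns, so a simple variant of Sapir's $S$-machine prints them in linear time. Two applications of Higman's rope trick \cite{Hig} finish the construction.

For Theorem \ref{main2} we combine the grid layout theorem of Leiserson \cite{Lei} and Valiant \cite{Val} with a short local certificate of planarity. Certificates of this kind are known in distributed computing \cite{F}.

\section{Machines}

\subsection{Definitions}

Let $H$ and $T$ be as in Theorem \ref{main1}. Choose a finite generating set $A$ of $H$ which contains the inverse of each of its elements, and a one-tape $NTM$ $M$ accepting exactly the positive words over $A$ that are trivial in $H$. After multiplying $T$ by a constant we may assume the following. The cells are numbered $1,2,\dots$, and the head moves at every step. It begins by entering cell $1$ from the left in state $q_{in}$, and it accepts by leaving cell $1$ to the left in state $q_{out}$.

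A \emph{cell letter} is a pair $(a,q)$, $(a,\leftarrow)$ or $(a,\rightarrow)$, where $a$ is a tape letter and $q$ is a state. An arrow shows on which side of the cell the head is. We identify $a\in A$ with $(a,\leftarrow)$, and write $\Box$ for the blank with the arrow $\leftarrow$. A \emph{crossing symbol} is $\overrightarrow q$ or $\overleftarrow q$. A \emph{move} of a cell changes its letter and puts one crossing symbol on one of its two borders:
$$\begin{array}{ll}
(a,\leftarrow)\to(a,q) & \text{with }\overrightarrow q\text{ on the left border},\\
(a,\rightarrow)\to(a,q) & \text{with }\overleftarrow q\text{ on the right border},\\
(a,q)\to(a',\rightarrow) & \text{with }\overrightarrow{q'}\text{ on the right border},\\
(a,q)\to(a',\leftarrow) & \text{with }\overleftarrow{q'}\text{ on the left border}.
\end{array}$$
The last two moves exist only if $M$ has the corresponding instruction.

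A \emph{block} is a non-empty finite row of cells, each with an initial letter and a finite list of successive moves, such that any two neighbours put the same sequence of symbols on their common border. Its \emph{boundary} is $(u,u',\lambda,\mu)$, where $u,u'$ are the words of initial and final letters, and $\lambda,\mu$ are the sequences on the leftmost and rightmost borders. The empty word is denoted by $1$. Put $\nu=\overrightarrow{q_{in}}\,\overleftarrow{q_{out}}$.

\begin{lemma}\label{block}
If some block has boundary $(w\Box^m,u',\nu,1)$, where $w$ is a positive word over $A$, then $M$ accepts $w$.
\end{lemma}

\proof The first move of cell $1$ receives the head in state $q_{in}$. We follow the head, using the moves of every cell in their order. At every moment all arrows point to the head, and two neighbours have used equally many symbols of their common border.

Suppose the cell with the head has an unused move. This move sends the head across a border, which is not the rightmost one. If it is an inner border, the neighbour has an unused move. By the direction of its arrow, its next move receives the head across this very border, so it carries the same symbol. We have made one step of $M$. If it is the leftmost border, then $M$ accepts.

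It remains to see that the cell with the head always has an unused move. Before acceptance cell $1$ has one. If a cell to the left of the head has an unused move, then its next move uses its right border, so its right neighbour has an unused move too. The claim follows by induction. \endproof

\subsection{Inference rules}

Fix $0<\ep\le1$, put $J=54$, and choose an integer $k$ with $k^\ep\ge12J^2$. From now on, constants in $O(\cdot)$ may depend on $M$ and $k$.

Let $\Delta$ consist of the cell letters and crossing symbols, and let $F(\Delta)$ be the free group on $\Delta$. A \emph{statement} is an expression
$$\sR(p;u,u',\lambda,\mu),\qquad \sV(p;u,u',\lambda,\mu),\qquad \sC(p;\lambda,\mu)\qquad\text{or}\qquad\sA(p;w)$$
with arguments in $F(\Delta)$. We call $p$ its \emph{pad}. In the following finite list of rules the variables $p,b,b_i$ range over $\langle\Box\rangle$, the variable $w$ over $F(A)$, and all other variables over $F(\Delta)$.

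\begin{enumerate}
\item[(R1)] The axioms are $\sR(\Box;u,u',\lambda,\mu)$, where $(u,u',\lambda,\mu)$ is the boundary of a block with one cell and at most one move.
\item[(R2)] For $1\le r\le6k^2$, the statements $\sR(p;u_{i-1},u_i,\lambda_i,\mu_i)$, $1\le i\le r$, imply $\sV(p;u_0,u_r,\lambda_1\cdots\lambda_r,\mu_1\cdots\mu_r)$.
\item[(R3)] For $1\le r\le k+1$, the statements $\sV(p;u_i,u_i',\lambda_{i-1},\lambda_i)$, $1\le i\le r$, imply $\sR(p^k;u_1\cdots u_r,u_1'\cdots u_r',\lambda_0,\lambda_r)$.
\item[(R4)] For $1\le r\le6k^2$, statements $x_1,\dots,x_r$ imply $\sC(p^k;\lambda_0,\lambda_r)$ if each $x_i$ is either $\sC(p;\lambda_{i-1},\lambda_i)$ or $\sR(p^{k^3};b_i,u_i,\lambda_{i-1},\lambda_i)$. Each choice of the forms of the $x_i$ is a separate rule.
\item[(R5)] The statements $\sR(p^k;wb,u,\nu,\lambda)$ and $\sC(p;\lambda,1)$ imply $\sA(p;w)$.
\end{enumerate}

An \emph{instance} $d$ is a rule together with values of its variables, and $|d|$ is the sum of the lengths of these values. Derivations are finite trees of instances, as usual. If the last instance of a derivation is $d$, and its premises have derivations of costs $c_1,\dots,c_r$, then the \emph{cost} of the derivation is
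\begin{equation}\label{cost}
(|d|+1)^2+J(c_1+\dots+c_r).
\end{equation}

\begin{lemma}\label{sound}
(a) The arguments of a derivable statement are positive words, and its pad is $\Box^s$, where $s$ is a power of $k$. If $\sA(p;w)$ is derivable, then $w=1$ in $H$.

(b) Every derivation of a statement with pad $\Box^s$ has cost $O(s^5)$.
\end{lemma}

\proof (a) The first assertion follows by induction on the derivation. By the same induction, the last four arguments of a derivable $\sR$- or $\sV$-statement form the boundary of a block. Indeed, (R2) concatenates the lists of moves of blocks of equal width, and (R3) puts blocks side by side. Likewise, a derivable $\sC(p;\lambda,\mu)$ comes from a block with boundary $(\Box^m,u,\lambda,\mu)$. Now apply Lemma \ref{block}.

(b) By induction, the arguments of a derivable statement with pad $\Box^{k^j}$ have length at most $(6k^2)^j$ for type $\sR$, and at most $(6k^2)^{j+2}$ for the other types. So the first summand of (\ref{cost}) is $O((36k^4)^j)=O(k^{5j})$. Let $g_j$ and $g_j'$ be the largest costs for the types $\sR$ and $\sC$ with this pad. Since $6J^2k^2(k+1)\le k^4$, rules (R2) and (R3) give $g_j\le O(k^{5j})+k^4g_{j-1}$, whence $g_j=O(k^{5j})$. Rule (R4) gives $g_j'\le O(k^{5j})+k^4\max(g_{j-1}',g_{j+2})$, whence $g_j'=O(k^{5j})$. The bounds for $\sV$ and $\sA$ follow. \endproof

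\begin{lemma}\label{complete}
Let $w$ be a non-empty positive word of length at most $n$ which is trivial in $H$. Then for some $s=O(\sqrt{T(n)})$ the statement $\sA(\Box^s;w)$ has a derivation of cost $O(s^{2+\ep})$.
\end{lemma}

\proof Fix an accepting computation with at most $T=T(n)$ steps. Every step is one crossing of a border. An interval of cells and an interval of time determine a block, and only these blocks are considered below. The number $s$ is always a power of $k$.

\smallskip
\emph{Step 1.} Say that a block has \emph{size $s$} if it has at most $s$ cells, at most $s$ crossings of its two outer borders together, and at most $s^2$ crossings of inner borders. We claim that the $\sR$-statement with pad $\Box^s$ and with the boundary of such a block has a derivation of cost at most $f(s)$, where $f(s)=O(s^{2+\ep})$. For $s=1$ this statement is an axiom.

Take a block of size $ks$. For some residue modulo $s$, the inner borders whose numbers have this residue carry at most $k^2s$ crossings in total. Cut along them. We get at most $k+1$ strips of width at most $s$. If the $i$-th strip has $e_i$ outer and $n_i$ inner crossings, then
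$$\sum e_i\le ks+2k^2s\le3k^2s,\qquad \sum n_i\le k^2s^2.$$
Cut each strip in time, closing a piece as soon as it has $s$ outer or $s^2$ inner crossings. The pieces have size $s$, and their total number is at most $\sum(1+e_i/s+n_i/s^2)\le6k^2$. Apply (R2) to each strip, and then apply (R3). All variables have length $O(s)$, so we may take
$$f(ks)=O(s^2)+6J^2k^2f(s).$$
Since $6J^2k^2\le\frac12k^{2+\ep}$, the claim follows.

\smallskip
\emph{Step 2.} A \emph{column} is a block formed by the entire histories of initially blank cells, all of which, except possibly the last one, are visited. Its \emph{weight} is the number of its moves. Say that a column has \emph{level $s$} if its weight is at most $s^2$ and each outer border has at most $s$ crossings. We claim that for $s\ge k$ its $\sC$-statement with pad $\Box^s$ has a derivation of cost at most $f'(s)$, where $f'(s)=O(s^{2+\ep})$.

Take a column of level $ks$, $s\ge1$. Cut it into \emph{atoms} along all inner borders with at most $s$ crossings. Every inner border of an atom has more than $s$ crossings, so an atom has at most $k^2s+1$ cells. Hence it is a block of size $k^3s$.

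Set aside the first atom, the last atom, and the atoms of weight greater than $s^2$; there are fewer than $k^2$ of the latter. The other atoms form at most $k^2+1$ runs. Divide each run greedily into columns of weight at most $s^2$. These have level $s$. Two consecutive ones in a run have total weight greater than $s^2$, so there are at most $3k^2+1$ of them.

Altogether we have at most $6k^2$ pieces, each a block of size $k^3s$ or a column of level $s$. A column of level $1$ has at most two cells and is itself a block of size $k^3$. Thus (R4) applies, and, with $f'(1)=0$, we may take
$$f'(ks)=O(s^2)+6Jk^2\max(f'(s),f(k^3s)).$$
This proves the claim.

\smallskip
\emph{Step 3.} Let $s$ be the least power of $k$ with $s\ge\max(k,n,\sqrt{2T})$. The right border of one of the cells $|w|,\dots,|w|+s-1$ has at most $T/s\le s$ crossings. To the left of it we have a block of size $ks$. The visited cells to the right of it, with one more blank cell, form a column of level $s$ whose right border is never crossed. Apply (R5). \endproof

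\subsection{A machine printing relators}\label{print}

Let $X$ be a finite alphabet. A \emph{pattern} is an expression
$$\rho(\xi)=g_0\,\varphi_1(\xi_{i_1})^{\pm1}g_1\cdots\varphi_m(\xi_{i_m})^{\pm1}g_m .$$
Here the $g_j\in F(X)$ are constants, the variable $\xi_i$ ranges over $F(\Delta_i)$ for some $\Delta_i\subseteq\Delta$, and the $\varphi_j$ are homomorphisms to $F(X)$. Fix finitely many patterns with at most $N$ variables each. Let $Y$ be the group with generators $X$ whose relators are all values of these patterns. We write $|\xi|=\sum|\xi_i|$.

The \emph{printing machine} has tapes $0,1,\dots,N$, holding elements of $F(\Delta)$, and tapes $+$ and $-$, holding elements of $F(X)$. A tape is \emph{empty} if it holds $1$. A command $\theta$ has an initial state, a final state, and a set of \emph{locked} tapes. It is applicable in its initial state if the locked tapes are empty, and it multiplies every unlocked tape on the right by a prescribed element. It also has an \emph{output} $\psi(\theta)\in F(X)$, which is trivial unless stated otherwise.

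Let $\Theta$ be the set of commands. Inverses of commands may be applied too. A \emph{computation} is a word over $\Theta^{\pm1}$ whose letters are successively applicable. We extend $\psi$ to a homomorphism $F(\Theta)\to F(X)$.

A \emph{stage} is specified by an alphabet $B$ and two tapes, called the \emph{counter} and the \emph{source}. It consists of one state and the following commands. For each $b\in B$ there is a loop $\theta_b$, which locks nothing, multiplies the counter and the source by $b$, and possibly multiplies a third tape by $\varphi(b)$ for a homomorphism $\varphi$. One command enters the state and locks the counter. One command leaves the state and locks the source. These two commands change no tape.

After entering a stage, the loops lead to configurations parametrized by the content $v\in F(B)$ of the counter. The machine can go back only when $v=1$. It can go on only when $v$ is the inverse of the content that the source had on entry.

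Suppose tape $i$ holds $\xi_i$ and tape $0$ is empty. A stage with source $i$ and counter $0$ is left when $v=\xi_i^{-1}$. A subsequent stage with source $0$ and counter $i$ is left when $v=\xi_i$, and then both tapes are restored. With these two stages we can multiply tape $+$ or $-$ by $\varphi(\xi_i)^{-1}$ or by $\varphi(\xi_i)$, as we choose. Multiplication by a constant takes one command.

The machine has a base state $q_0$. For each pattern $\rho$ it has a \emph{loading state}, joined to $q_0$ by a command which locks all tapes. Loops at the loading state multiply tape $i$ by letters of $\Delta_i$. The loading state lies on a cycle of otherwise new states, which has three parts. If $\xi$ has been loaded, they act as follows.

\begin{enumerate}
\item[I.] Multiply tape $-$ by $\rho(\xi)^{-1}$, factor by factor.
\item[II.] Pass through a single stage with alphabet $X$, counter $+$ and source $-$, whose loops have outputs $\psi(\theta_b)=b$.
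\item[III.] Multiply tape $+$ by $\rho(\xi)^{-1}$, factor by factor, and return to the loading state.
\end{enumerate}
Only the state of the stage itself is counted in part II.

Let $S$ be the direct product of the tape groups and the free group on the states other than $q_0$. Putting $q_0=1$, we regard configurations as elements of $S$. The \emph{base configuration} $1$ has state $q_0$ and empty tapes. For $c\in S$ we write $|c|$ for its length and $c_+,c_-$ for its coordinates on the tapes $\pm$.

Let $\mathcal K$ be the set of configurations reachable from $1$. It consists of $1$, the loaded configurations, and the configurations met on going round a cycle with some $\xi$, where $v$ is arbitrary in each stage. Indeed, by the description of a stage, this set is closed under all commands and their inverses. For $c\in\mathcal K$ we have $c_-=1$ in part III, $c_+=\rho(\xi)c_-$ in part II, and $c_+=1$ elsewhere. Define
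$$\eta(c)=c_+\ \text{ in part II},\qquad \eta(c)=1\ \text{ otherwise}.$$

\begin{lemma}\label{potential}
(a) Every $c\in\mathcal K$ is reached from $1$ by a computation $a(c)$ of length $O(|c|)$ such that $\psi(a(c))=\eta(c)$ in $F(X)$.

(b) The output of every computation from $1$ to $1$ is trivial in $Y$. Every relator $\rho(\xi)$ is the output of such a computation of length $O(|\xi|+1)$.

(c) If $c,c'\in\mathcal K$, then $\eta(c)^{-1}\eta(c')$ is equal to a word of length at most $|c^{-1}c'|$, either freely or by one application of a relator $\rho(\xi)$ with $|\xi|=O(|c|+|c'|)$.
\end{lemma}

\proof (a) In a stage, $v$ is written on the counter. After the loops are undone, each $\xi_i$ or its inverse is written on a tape. Hence $|\xi|+|v|=O(|c|)$. Load $\xi$ and go along the cycle, forward if $c$ lies in part I or II, and backward if it lies in part III.

(b) If $\theta$ takes $c\in\mathcal K$ to $c'$, then $\eta(c')=\eta(c)\psi(\theta)$ in $Y$. This is a free equality, except for the command leaving part II, where it says that $\rho(\xi)=1$. The first assertion follows. For the second, load $\xi$, go round the cycle, and unload $\xi$.

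(c) Put $z=c^{-1}c'$. By symmetry we may assume that $c$ is in part II, the case where neither configuration is in part II being trivial. If $c'$ is in part II, or if $c'_+=1$, then $\eta(c)^{-1}\eta(c')=z_+$. Otherwise $c'$ is in part III and $c'_-=1$. Then $\eta(c)^{-1}\eta(c')=c_-^{-1}\rho(\xi)^{-1}=z_-\rho(\xi)^{-1}$. \endproof

\section{Groups and diagrams}

\subsection{The group of the inference rules}\label{rulesgroup}

For each type $\tau\in\{\sR,\sV,\sC,\sA\}$ and each $i=1,\dots,24$, take a letter $\kappa_{\tau,i}$ and a separate copy of the alphabet $\Delta\sqcup\{\#\}$. For a statement $x$ of type $\tau$ with arguments $y_1,\dots,y_m$, written as reduced words, let $[x]_i$ be the word $y_1\#y_2\#\cdots y_m\#$ in the copy with index $(\tau,i)$. Put
$$Z(x)=\kappa_{\tau,1}[x]_1\,\kappa_{\tau,2}[x]_2\cdots\kappa_{\tau,24}[x]_{24}.$$

Take one more copy of $\Delta\sqcup\{\#\}$, and letters $z_{r,1},\dots,z_{r,J}$ for each rule $r$ which is not an axiom. Let $d$ be an instance of $r$ with values $\xi_1,\dots,\xi_m$, premises $x_1,\dots,x_l$ and conclusion $x$. Write $[d]=\xi_1\#\cdots\xi_m\#$ in the new copy, and put
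$$W=Z(x_1)\cdots Z(x_l),\qquad U_j=z_{r,j}[d]^{L_r}z_{r,j}.$$
The integer $L_r$ is chosen so large that $|U_j|\ge\max(|W|,|Z(x)|)$ for all instances of $r$. Define
\begin{equation}\label{relator}
\rho(d)=Z(x)\prod_{j=1}^JU_jWU_j^{-1}.
\end{equation}
For an axiom $x$ put $\rho(d)=Z(x)$.

Let $X$ be the set of all these letters, and let $Y$ be the group generated by $X$ with the relators $\rho(d)$ for all instances $d$. For a fixed rule, $\rho(d)$ is a pattern in the variables of the rule. So Subsection \ref{print} applies to $Y$.

If the premises are trivial in $Y$, then (\ref{relator}) makes the conclusion trivial. Hence $Z(x)=1$ for every derivable $x$. If some premise of $d$ is not derivable, let $\rho^*(d)$ be obtained from $\rho(d)$ by deleting the words $Z(\cdot)$ of all derivable statements. It has the form (\ref{relator}), with a non-empty word $W^*$ in place of $W$, and possibly without the first factor. Then $Y$ is also defined by the set $\mathcal R$ of the words $Z(x)$ with $x$ derivable and the words $\rho^*(d)$. All of them are cyclically reduced.

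\begin{lemma}\label{small}
The symmetrized closure of $\mathcal R$ satisfies the condition $C'(1/12)$.
\end{lemma}

\proof Let $x$ be derivable. A subword of the cyclic word $Z(x)$ of length at least $|Z(x)|/12$ contains $\kappa_{\tau,i}[x]_i\kappa_{\tau,i+1}$ for some $i$ modulo $24$. This word determines $x$. It does not occur in any $\rho^*(d)$, because these contain only non-derivable statements. It does not occur in the inverse of a relator, where all $\kappa$-letters are negative. So it has only one occurrence, and the subword is not a piece.

Consider $\rho^*(d)$, and put $\ell=|U_1|$. The words $U_j^{-1}U_{j+1}$, $1\le j<J$, have length $2\ell$. On the cyclic word $\rho^*(d)$, their consecutive starting points are at most $7\ell$ apart. So every subword of length $9\ell$ contains one of them. The two middle letters $z_{r,j}^{-1}z_{r,j+1}$ determine the rule, the position and the orientation, and $U_{j+1}$ determines $d$. Hence every piece is shorter than $9\ell$, while $|\rho^*(d)|\ge2J\ell=108\ell$. \endproof

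We use Greendlinger's lemma \cite[Theorem V.4.4]{LS} in the following form. Under $C'(1/12)$, every non-empty reduced word which is trivial in the group contains more than $3/4$ of a cyclic permutation of a relator or of its inverse. Replacing this part by the complementary one shortens the word by more than half the length of the relator. Thus Dehn's algorithm reduces a trivial word of length $n$ using relators of total length at most $2n$.

Let $X_\sA\subset X$ be the set of letters used for statements of type $\sA$, and let $Y_\sA=\langle X_\sA\rangle\le Y$. Define $\chi$ on $X_\sA$ by sending the copy of $a\in A$ with index $(\sA,1)$ to $a$, and all other letters to $1$. Then $\chi(Z(\sA(p;w)))=w$ whenever $p\in\langle\Box\rangle$ and $w\in F(A)$.

\begin{lemma}\label{accept}
The map $\chi$ induces a homomorphism $Y_\sA\to H$. Every geodesic word over $X^{\pm1}$ representing an element of $Y_\sA$ is a word over $X_\sA^{\pm1}$.
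\end{lemma}

\proof If more than a quarter of a relator from $\mathcal R$ consists of letters from $X_\sA^{\pm1}$, then this relator is $Z(\sA(p;w))$ with $\sA(p;w)$ derivable. Indeed, $\sA$-statements are never premises, so $\rho^*(d)$ contains at most $\ell$ such letters. Hence Dehn's algorithm uses only these relators on words over $X_\sA^{\pm1}$. Their images under $\chi$ are trivial in $H$ by Lemma \ref{sound}(a). This proves the first assertion.

By induction on length, it remains to show that the last letter of a non-empty geodesic word $y$ representing an element of $Y_\sA$ lies in $X_\sA^{\pm1}$. Suppose it does not, and let $y'$ be a shortest word over $X_\sA^{\pm1}$ equal to $y$. The word $yy'^{-1}$ is reduced, so it contains a part $v_1v_2$ of a relator $\rho$ with $|v_1v_2|>\frac34|\rho|$, where $v_1$ lies in $y$ and $v_2$ in $y'^{-1}$.

Since $y$ is geodesic, $|v_1|\le\frac12|\rho|$. So $|v_2|>\frac14|\rho|$, and $\rho$ is a word over $X_\sA^{\pm1}$. The choice of $y'$ now gives $|v_2|\le\frac12|\rho|$. Hence $v_1$ is a non-empty suffix of $y$, a contradiction. \endproof

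\subsection{The group of the printing machine}

For $\theta\in\Theta$, let $S_\theta\le S$ be the product of the tape groups not locked by $\theta$, and let $m(\theta)\in S_\theta$ be the element by which $\theta$ multiplies the tapes. Put
$$\Gamma=\langle S,\Theta\mid \theta\text{ commutes with }S_\theta\ \ (\theta\in\Theta)\rangle .$$
This is a multiple HNN extension of $S$. It is also a right-angled Artin group, so its Dehn function is at most quadratic. It retracts onto $F=F(\Theta)$ by killing $S$. Let $\sigma\colon\Gamma\to S$ be the retraction killing $\Theta$.

If $\theta$ leads from state $q$ to state $q'$, put $\delta(\theta)=q^{-1}\theta q'm(\theta)$. This defines a homomorphism $\delta\colon F\to\Gamma$, and the retraction onto $F$ is a left inverse of it. Let $D=\delta(F)$. Let $\Lambda\le F$ be the subgroup of computations from $1$ to $1$.

\begin{lemma}\label{step}
Let $c$ be a configuration and $e\in\Theta^{\pm1}$. Then $e^{-1}c\,\delta(e)$ lies in $S$ if and only if $e$ is applicable to $c$, and in this case it is the resulting configuration. Moreover, $F\cap D=\Lambda$, and $\delta(h)=h$ for $h\in\Lambda$.
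\end{lemma}

\proof By Britton's lemma, $\theta^{-1}cq^{-1}\theta\in S$ if and only if $cq^{-1}\in S_\theta$. This says that $\theta$ is applicable, and then $\theta^{-1}c\,\delta(\theta)=cq^{-1}q'm(\theta)$. The case $e=\theta^{-1}$ is the same. It follows that $\delta(a)=ac$ for a computation $a$ from $1$ to $c$. In particular, $\delta(h)=h$ for $h\in\Lambda$.

Conversely, let $h$ be reduced and $\delta(h)\in F$, so that $\delta(h)=h$. Write $h=ab$, where $a$ is the longest prefix which is a computation from $1$, and let $a$ end at $c$. Then $b^{-1}c\,\delta(b)=1$. If $b$ were non-empty, this word would have no pinch. Hence $b=1$ and $c=1$. \endproof

Let $\Gamma'$ be a copy of $\Gamma$, and let
$$Q=\langle\Gamma,\Gamma'\mid\delta(\theta)=\delta'(\theta)\ \ (\theta\in\Theta)\rangle=\Gamma*_D\Gamma',\qquad P=\langle F,F'\rangle\le Q.$$
The group $Q$ is finitely presented. By Lemma \ref{step} and the normal form theorem for amalgams, $P=F*_\Lambda F'$. By Lemma \ref{potential}(b), $\psi$ extends to a homomorphism $\psi\colon P\to Y$ which is trivial on $F'$.

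\begin{lemma}\label{Qarea}
(a) Every relator $\rho(\xi)$ is freely equal to $\psi(v)$ for a word $v$ in the generators of $P$ which is trivial in $Q$, has length $O(|\xi|+1)$, and has area $O((|\xi|+1)^2)$.

(b) Every word of length $n$ in the generators of $Q$ is equal, with area $O(n^3)$, to a product $\gamma_1\cdots\gamma_m$ of total length $O(n)$, whose factors alternate between $\Gamma$ and $\Gamma'$ and lie outside $D$ unless $m=1$. In particular, $d_Q(n)=O(n^3)$.
\end{lemma}

\proof (a) Take $h\in\Lambda$ from Lemma \ref{potential}(b), and put $v=hh'^{-1}$. Each of the equalities $h=\delta(h)=\delta'(h)=h'$ has at most quadratic area.

(b) A syllable lying in $D$ is equal to $\delta(h)$ or $\delta'(h)$, where $h$ is the word formed by its command letters. Replace it by $\delta'(h)$ or $\delta(h)$, respectively, and merge it with its neighbours. The number of command letters never grows. Every other letter is either original or belongs to the word $\delta(e)$ or $\delta'(e)$ of a command letter. So the length remains $O(n)$, and each of the at most $n$ replacements has area $O(n^2)$. \endproof

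The next lemma provides a \emph{linear} bound on the length of $\psi(g)$. It is needed because $T$ will be applied to this length.

\begin{lemma}\label{distortion}
Let a word $g$ of length $n$ represent an element of $P$. Then there is a word $v$ of length $O(n^2)$ in the generators of $P$ such that $gv^{-1}$ has area $O(n^3)$ in $Q$. Moreover, $O(n)$ applications of relators $\rho(\xi)$ with $|\xi|=O(n)$ transform $\psi(v)$ into a word of length $O(n)$.
\end{lemma}

\proof Replace $g$ by the product $\gamma_1\cdots\gamma_m$ from Lemma \ref{Qarea}(b). Call $i$ \emph{unprimed} or \emph{primed} according to the factor containing $\gamma_i$. We omit the primes on letters when computing inside $\Gamma'$.

Comparing normal forms in $P$ and $Q$, we find $d_0,\dots,d_m\in D$ with $d_0=d_m=1$ such that $f_i=d_{i-1}\gamma_id_i^{-1}\in F$ for all $i$. This remains true if $d_i$ is multiplied on the left by an element of $\Lambda$. So we may assume that $d_i=\delta(a_ib_i)$, where $a_i=a(c_i)$ for some $c_i\in\mathcal K$, and $b_i$ is a reduced word whose first letter, if any, is not applicable to $c_i$. Put $e_i=c_i\delta(b_i)$. Then $d_i=a_ie_i$, and
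\begin{equation}\label{syllable}
\gamma_i=e_{i-1}^{-1}h_ie_i=\delta(b_{i-1})^{-1}c_{i-1}^{-1}\,h_i\,c_i\,\delta(b_i),
\end{equation}
where $h_i$ is the reduced form of $a_{i-1}^{-1}f_ia_i$.

By Lemma \ref{step}, no letter of $h_i$ takes part in a pinch in (\ref{syllable}). If $h_i=1$, pinches may cancel a common prefix of $b_{i-1}$ and $b_i$. This can happen only if $c_{i-1}$ and $c_i$ have the same state, since the groups $S_\theta$ have trivial state coordinate. A Britton-reduced word has the least possible number of stable letters. Therefore one of the following holds.
\begin{enumerate}
\item[(i)] $|b_{i-1}|+|h_i|+|b_i|\le|\gamma_i|$.
\item[(ii)] $h_i=1$, the states of $c_{i-1}$ and $c_i$ coincide, and $|b_{i-1}^{-1}b_i|\le|\gamma_i|$, the length being taken in $F$.
\end{enumerate}
Thus $|b_i|=O(n)$. Also
\begin{equation}\label{sigma}
\sigma(e_{i-1})^{-1}\sigma(e_i)=\sigma(\gamma_i),
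\end{equation}
so $\sigma(e_i)$, $c_i$, $a_i$ and $f_i$ all have length $O(n)$. Put $v=f_1\cdots f_m$, with the primes restored. Each equality $\gamma_i=d_{i-1}^{-1}f_id_i$ has area $O(n^2)$, and moving $d_i$ to the other factor has area $O(n)$. This proves the first assertion.

Put $\eta_i=\eta(c_i)$. Let $\omega_i=(\sigma\delta(b_i))_+$ if $c_i$ is in part II, and $\omega_i=1$ otherwise. Define
$$y_i=\omega_{i-1}^{-1}\psi(h_i)\omega_i\ \ \text{for unprimed }i,\qquad y_i=(\eta_{i-1}\omega_{i-1})^{-1}\eta_i\omega_i\ \ \text{for primed }i.$$
We have $\psi(f_i)=\eta_{i-1}\psi(h_i)\eta_i^{-1}$ for unprimed $i$, by Lemma \ref{potential}(a), and $\psi(f_i)=1$ for primed $i$. By induction, $y_1\cdots y_i=\psi(f_1\cdots f_i)\eta_i\omega_i$ in $F(X)$. Hence $\psi(v)=y_1\cdots y_m$. It suffices to shorten each $y_i$ to length $O(|\gamma_i|)$ using at most one relator.

In case (i), the elements $\omega_{i-1}$, $\omega_i$ and $\psi(h_i)$ have length $O(|\gamma_i|)$. So does $c_{i-1}^{-1}c_i$, by (\ref{sigma}), and Lemma \ref{potential}(c) applies.

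In case (ii), $y_i=1$ unless the common state is in part II. If it is, then $y_i=(\sigma\delta(b_{i-1}^{-1}b_i))_+$ for unprimed $i$. For primed $i$ we have $\eta_j\omega_j=\sigma(e_j)_+$ for $j=i-1,i$, so $y_i=\sigma(\gamma_i)_+$ by (\ref{sigma}). Both elements have length $O(|\gamma_i|)$. \endproof

\subsection{Construction of embeddings}\label{rope}

We shall apply the following form of the rope trick twice. Let $Q_0$ be a finitely presented group, and let $P_0\le Q_0$ be generated by a subset $B$ of its generators. Let $E$ be a group with a finite generating set $X_0$. Let $\psi_0\colon P_0\to E$ be a homomorphism, given by words $\psi_0(b)$ over $X_0^{\pm1}$ for $b\in B$.

Define the finitely presented group $G_0$ as follows. Its generators are those of $Q_0$, the letters of $X_0$, and a letter $t$. Its relations are those of $Q_0$, the commutativity of $X_0$ with the generators of $Q_0$, and
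$$t^{-1}bt=b\,\psi_0(b)\qquad(b\in B).$$
For a word $v$ over $B^{\pm1}$, the equality $t^{-1}vt=v\psi_0(v)$ has area $O(|v|^2)$. So if $v=1$ in $Q_0$, then
\begin{equation}\label{transfer}
\Area_{G_0}(\psi_0(v))\le2\,\Area_{Q_0}(v)+O(|v|^2).
\end{equation}

\emph{Assume that these words $\psi_0(v)$ define $E$.} Then all relations of $E$ hold in $G_0$. So $G_0$ is the HNN extension of $Q_0\times E$ whose associated subgroups are $P_0\times1$ and the graph of $\psi_0$. In particular, $Q_0\times E$ embeds in $G_0$.

\begin{lemma}\label{ropearea}
Let $C\ge1$, and let $\beta$ be a non-decreasing function. Suppose that for every word $g$ in the generators of $Q_0$ representing an element of $P_0$, there is a word $\bar g$ over $X_0^{\pm1}$ with $|\bar g|\le C|g|$ such that the equality $t^{-1}gt=g\bar g$ holds in $G_0$ with area at most $\beta(|g|)$.

Then every word $w$ of length $n$ representing an element of $Q_0\times E$ is equal in $G_0$, with area
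$$O\big(n(\beta(n)+d_{E,G_0}(2Cn)+n^2)\big),$$
to a product $gy$, where $g$ is formed by the $Q_0$-letters of $w$, and $y$ is a word over $X_0^{\pm1}$ of length at most $Cn$. In particular, $E$ is undistorted in $G_0$, and $d_{G_0}(n)$ is at most the same bound plus $d_{Q_0}(n)$.
\end{lemma}

\proof We remove pinches one at a time. The current word will always be obtained from $w$ by replacing some disjoint subwords $w_j$ by words $g_jy_j$, where $g_j$ is formed by the $Q_0$-letters of $w_j$ and $|y_j|\le C|w_j|$.

Consider a pinch $t^{\mp1}ut^{\pm1}$. With area $O(n^2)$ we rearrange $u$ as $gy$, where $g$ represents an element of $P_0$ and $|y|\le Cn$. If the pinch is $t^{-1}gyt$, then $y=1$ in $E$. Delete $y$, and replace $t^{-1}gt$ by $g\bar g$. If the pinch is $tgyt^{-1}$, then $y=\bar g$ in $E$. Replace $y$ by $\bar g$, and then replace $tg\bar gt^{-1}$ by $g$.

In both cases the area is at most $\beta(n)+d_{E,G_0}(2Cn)+O(n^2)$, and the form of the current word is preserved. There are at most $n/2$ pinches. A final rearrangement gives $gy$. \endproof

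Let $K$ be the group $G_0$ constructed from $(Q,P,\psi,Y)$. The assumption above holds by Lemma \ref{Qarea}(a), so $Y\le K$.

Let $G$ be the group $G_0$ constructed from $(K,Y_\sA,\chi,H)$, with a new stable letter. By Lemma \ref{complete}, every non-empty positive word trivial in $H$ is the image under $\chi$ of a word $Z(\sA(p;w))$ which is trivial in $K$. These positive words define $H$. Hence $H\le G$.

\section{Diagrams on one tape}\label{onetape}

In this section $G$ is an arbitrary finitely presented group. A \emph{map} for a word $w$ of length $n\ge1$ is a set of $N$ \emph{sides}, labelled by generators and their inverses, with a permutation $x\mapsto x^+$ and an involution $x\mapsto\bar x$ without fixed points. The sides $x$ and $\bar x$ have inverse labels. The cycles of $x\mapsto x^+$ are called \emph{faces}. One face, the \emph{outer} one, reads $w$, and every other face reads a power of a relator or of its inverse. The cycles of $x\mapsto(\bar x)^+$ are called \emph{vertices}.

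Take a polygon for each face and glue $x$ to $\bar x$. This gives a closed oriented surface. If the map has $V$ vertices and $\Phi$ faces, the Euler characteristic is $V+\Phi-N/2$. If the surface is a sphere, then $w=1$ in $G$. Conversely, a van Kampen diagram for $w$ with $m$ cells gives a spherical map with $N=n+O(m)$ sides.

The \emph{network} of a map is the graph whose nodes are the sides, with an edge from $x$ to $x^+$ and an edge between $x$ and $\bar x$. Every node has degree $3$. The network of a spherical map is planar, as one sees by drawing each cycle inside its face.

We use the following theorem \cite{Lei,Val}. \emph{A planar graph with $N$ nodes of degree at most $4$ can be drawn in a rectangular grid of area $O(N\log^2N)$. The nodes are grid points, and the edges are grid paths which may cross, but share no grid edge and pass through no node.} Loops and multiple edges are handled by subdivision. We call these paths \emph{wires}.

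In such a drawing, the \emph{name} of a node is its pair of coordinates. Its \emph{record} consists of its name, its label, the type of its face (outer, or a relator with a sign), its position in the word of that type, a non-negative integer \emph{depth}, and two further names, the \emph{face leader} and the \emph{vertex leader}. Each wire carries a \emph{message}, which gives the kind of the edge and the ordered pair of records of its ends. Consider the following conditions.

\begin{enumerate}
\item[(D1)] Every node $x$ meets three wires. One is of the first kind with the record of $x$ in the first place, and one is of the first kind with this record in the second place. The third is of the second kind and carries the records of $x$ and of a node with another name.
\item[(D2)] The label of $x$ is the letter at its position in the word of its type, the word of the outer type being $w$. The node $x^+$ has the same type and the cyclically next position. The node $\bar x$ has the inverse label.
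\item[(D3)] The nodes $x$ and $x^+$ have the same face leader. The nodes $\bar x$ and $x^+$ have the same vertex leader.
\item[(D4)] Every node, except the outer node at position $1$, has a neighbour of smaller depth.
\item[(D5)] There are exactly $n$ outer nodes. If $V'$ nodes are their own vertex leaders and $\Phi'$ nodes are their own face leaders, then $V'+\Phi'-N/2=2$.
\end{enumerate}

\begin{lemma}\label{certificate}
A drawing satisfying (D1)--(D5) exists if and only if $w=1$ in $G$. If $w$ has area at most $m$, the drawing can be chosen with $N=n+O(m)$ nodes, with area $O(N\log^2N)$, and with records of $O(\log N)$ bits.
\end{lemma}

\proof Given a diagram, draw its network, choose a leader in each face and in each vertex, and let the depth be the distance to the first outer node.

Conversely, names are unique, so (D1) ensures that the wires define a permutation and an involution without fixed points. By (D2), the length of every cycle of outer nodes is a multiple of $n$. By (D5) there is exactly one such cycle, and it reads $w$. So we have a map, and its surface is connected by (D4). By (D3), each face and each vertex contains at most one node which is its own leader. Hence the Euler characteristic is at least $2$, and the surface is a sphere. \endproof

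\section{Areas of words}

\subsection{Areas in the groups $K$ and $G$}

We return to the groups $Y\le K$ and $H\le G$ of Subsection \ref{rope}.

\begin{lemma}\label{derivarea}
If a statement $x$ has a derivation of cost $c$, then $\Area_K(Z(x))=O(c)$. Moreover, $d_{Y,K}(n)=O(n^5)$.
\end{lemma}

\proof By Lemma \ref{Qarea}(a) and (\ref{transfer}), there is a constant $C_0$ such that
\begin{equation}\label{quadratic}
\Area_K(\rho(d))\le C_0(|d|+1)^2
\end{equation}
for all instances $d$. Each premise occurs $J$ times in (\ref{relator}), so
$$\Area_K(Z(x))\le C_0(|d|+1)^2+J\sum_i\Area_K(Z(x_i)).$$
Comparison with (\ref{cost}) gives $\Area_K(Z(x))\le C_0c$.

The word $Z(x)$ contains the pad of $x$. So by Lemma \ref{sound}(b), it has area $O(|Z(x)|^5)$ for every derivable $x$. The word $\rho^*(d)$ is longer than $|d|$. It differs from $\rho(d)$ by boundedly many words $Z(x)$ with $x$ derivable, each shorter than $\rho^*(d)$. Hence every $\rho\in\mathcal R$ has area $O(|\rho|^5)$ in $K$. By Lemma \ref{small}, Dehn's algorithm fills a trivial word of length $n$ with relators from $\mathcal R$ of total length at most $2n$. The bound on $d_{Y,K}$ follows. \endproof

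\begin{lemma}\label{Karea}
We have $d_K(n)=O(n^6)$. Every word of length $n$ representing an element of $Y_\sA$ is equal in $K$, with area $O(n^6)$, to a word of length $O(n)$ over $X_\sA^{\pm1}$.
\end{lemma}

\proof We check the hypothesis of Lemma \ref{ropearea} for $K$. Let $g$ be a word of length $n$ representing an element of $P$, and take $v$ from Lemma \ref{distortion}. Each of the equalities
$$t^{-1}gt=t^{-1}vt=v\psi(v)=g\psi(v)$$
has area $O(n^4)$. By Lemma \ref{distortion} and (\ref{quadratic}), the word $\psi(v)$ is equal, with area $O(n^3)$, to a word $\bar g$ of length $O(n)$. So we may take $\beta(n)=O(n^4)$. Lemmas \ref{ropearea}, \ref{derivarea} and \ref{Qarea}(b) now give $d_K(n)=O(n^6)$.

They also show that a word of length $n$ representing an element of $Y$ is equal, with area $O(n^6)$, to a word of length $O(n)$ over $X^{\pm1}$. With additional area $O(n^5)$ we make this word geodesic in $Y$. If it represents an element of $Y_\sA$, it is then a word over $X_\sA^{\pm1}$ by Lemma \ref{accept}. \endproof

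\subsection{Proofs of main statements}

{\bf Proof of Theorem \ref{main1}.} We may assume $\ep\le1$. Let $G$ be the group of Subsection \ref{rope}. It is finitely presented and contains $H$.

Let $w$ be a non-empty word of length at most $n$ which is trivial in $H$. With area $O(n)$ we make it positive. By Lemmas \ref{complete} and \ref{derivarea}, for some $s=O(\sqrt{T(n)})$ the word $v=Z(\sA(\Box^s;w))$ has area $O(s^{2+\ep})$ in $K$. Its length is $O(s+n)$, and $\chi(v)=w$. By (\ref{transfer}),
$$d_{H,G}(n)=O(T(n)^{1+\ep}).$$

Now let $g$ be a word of length $n$ in the generators of $K$ representing an element of $Y_\sA$. By Lemma \ref{Karea}, it is equal, with area $O(n^6)$, to a word $y$ of length $O(n)$ over $X_\sA^{\pm1}$. So Lemma \ref{ropearea} applies to $G$, with $\bar g=\chi(y)$ and $\beta(n)=O(n^6)$. It shows that $H$ is undistorted in $G$, and that
$$d_G(n)=O\big(nT(2Cn)^{1+\ep}+n^7\big)$$
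for a constant $C$. $\Box$

\medskip

{\bf Proof of Theorem \ref{main2}.} On a non-empty input $w$ of length $n$, the machine guesses a drawing as in Section \ref{onetape} and checks (D1)--(D5). By Lemma \ref{certificate}, it accepts exactly the trivial words. We estimate its resources on a trivial word. Write $f=f(n)$. We may take $N=O(f)$ and a grid with $h$ rows of $b\le h$ points, where $bh=O(f\log^2f)$. In particular, $b=O(\sqrt f\log f)$.

The machine guesses $b$ and the length $O(\log f)$ of a record. It marks off $b$ fields to the right of the input, and treats the grid row by row. The $i$-th field stores the message, if any, on the vertical grid edge arriving from the previous row at the $i$-th point. On a separate track the head carries $O(\log f)$ cells with it. They contain the message on the current horizontal edge, the current coordinates, and the counters needed for (D5).

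At each grid point the machine guesses what is drawn there and the messages on the two outgoing edges. It checks that a wire passing through the point keeps its message, and that no wire leaves the rectangle. At a node it checks (D1)--(D4), using the three messages, and updates the counters. All this, including the shift to the next field, takes $O(\log^2f)$ steps. Returning to the beginning of the row costs the same amount per point. The total is $O(bh\log^2f)=O(f\log^4f)$.

In addition, at each of the $n$ outer nodes the machine goes to the input to read the letter at the given position, and comes back. Carrying a counter over $O(n+b\log f)$ cells, it needs $O((n+b\log f)\log f)$ steps for one such trip. Since $n\le\sqrt f$, all trips together take $O(f\log^3f)$ steps. The space used is $O(n+b\log f)=O(\sqrt f\log^2f)$. $\Box$

\medskip

{\bf Proof of Corollary \ref{exponent}.} Theorem \ref{main1} gives $\alpha_{rel}(H)\le\alpha(H)$ and $\alpha_{abs}(H)\le\max(\alpha(H)+1,7)$. Theorem \ref{main2} gives $\alpha(H)\le\alpha_{rel}(H)$. Finally, $\alpha_{rel}(H)\le\alpha_{abs}(H)$ because $d_{H,G}\le d_G$. $\Box$

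\medskip

{\bf Proof of Corollary \ref{tapes}.} Statement (2) implies (1) by Corollary \ref{exponent}.

Assume (1), and let a language $L$ be accepted by a multi-tape $NTM$ in time $O(n^\beta)$. For a positive word $x$ put $Z_x=\kappa_1x_1\cdots\kappa_{24}x_{24}$, where the $x_i$ are copies of $x$ in disjoint alphabets. Let $H$ be defined by the relators $Z_x$, $x\in L$. As in Lemma \ref{small}, they satisfy $C'(1/12)$. By Greendlinger's lemma, $Z_x=1$ in $H$ if and only if $x\in L$.

A multi-tape $NTM$ can run Dehn's algorithm for $H$, guessing each relator $Z_x$ and verifying that $x\in L$. There are at most $n$ replacements, and the relators have total length at most $2n$. So the time is $O(n^2+n^\beta)=O(n^\beta)$. By (1) and Corollary \ref{exponent}, the word problem of $H$ is accepted on one tape in time $O(n^{\gamma+\ep})$. A one-tape machine writes $Z_x$ from $x$ in time $O(|x|^2)$. This proves (2). $\Box$

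\medskip

{\bf Proof of Corollary \ref{space}.} By Theorem \ref{main2}, the word problem of $H$ is accepted in time $t=O(n^a\log^4n)$ and, simultaneously, in space $s=O(n^{a/2}\log^2n)$. These bounds are constructible. Savitch's bisection of a computation \cite{Sav} has recursion depth $O(\log t)$, so it gives a deterministic algorithm with space $O(s\log t)=O(n^{a/2}\log^3n)$. The second assertion follows from the embedding theorem of \cite{Ol} stated in the Introduction. $\Box$

\end{document}
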